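\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{|\partial\phi|}
\newcommand{\rls}{|\partial^-\phi|}
\newcommand{\rsls}{|\partial^+\phi|}
\newcommand{\weak}{\stackrel{\sigma}{\to}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\dcx}{d_{\mathcal{X}}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Ene}{\mathcal{E}}
\newcommand{\lift}{\mathcal{U}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Attractors for metric gradient flows]{An elementary construction of global attractors\\ for metric gradient flows}
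\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Rossi, Segatti and Stefanelli on
global attractors for $p$-gradient flows in metric spaces. It covers both
\emph{generalized} and \emph{energy solutions}, under the original
assumptions, and includes the existence of solutions. Neither the theory of
Minimizing Movements nor an abstract criterion for attractors is used.

Solutions are built by minimizing the energy on balls of a fixed radius and
computing the time step from the energy drop, so that the discrete energy
identity holds by construction. One compactness statement then gives the
convergence of the scheme, the upper semicontinuity of the semiflow, and the
attractor as an intersection of nested compact sets.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent The theory of gradient flows in metric spaces goes back to
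\textsc{De Giorgi, Marino \& Tosques}~\cite{DMT} and is presented in the book
by \textsc{Ambrosio, Gigli \& Savar\'e}~\cite{AGS}. Without convexity, many
solutions may issue from one initial datum. Nevertheless, \textsc{Rossi,
Segatti \& Stefanelli}~\cite{RSS} showed that a global attractor exists as
soon as the energy has compact sublevels and the equilibria form a bounded
set. Our purpose is to prove their result from first principles.

\medskip
\paragraph{\bf Energy and generalized solutions.}
Let $\phi$ be a functional on a metric space $(U,d)$, and let $p$ and $p'$ be
conjugate exponents in $(1,\infty)$. A \emph{generalized solution} consists of
a curve $u$ and a real function $\varphi\ge\phi\circ u$ such that
\[
\frac1p\int_s^t|u'|^p\dd r+\frac1{p'}\int_s^t\rls^{p'}(u,\varphi)\dd r
+\varphi(t)\le\varphi(s)\qquad\text{for } 0\le s\le t .
\]
Here $|u'|$ is the speed of $u$, and $\rls$ is a relaxation of the slope of
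$\phi$ to its epigraph. An \emph{energy solution} is a curve for which
equality holds with $\varphi=\phi\circ u$. Both notions are recalled in
Section~\ref{s:notions}.

\medskip
\paragraph{\bf Main results.}
We prove the two main theorems of~\cite{RSS}, together with the semiflow
property on which they rest.
\begin{itemize}
\item If $\phi$ is lower semicontinuous and has compact sublevels, the
generalized solutions form a generalized semiflow (Theorem~\ref{t:semiflow}).
It has a global attractor if its rest points are bounded
(Theorem~\ref{t:gen}).
\item Under a conditional continuity assumption and a chain-rule inequality,
the same is true of the energy solutions (Theorem~\ref{t:ene}).
\end{itemize}

The proof in~\cite{RSS} draws on two theories. Solutions come from the
convergence theorem for Minimizing Movements in~\cite[Chaps.~2--3]{AGS}, where
the energy inequality is reached by differentiating the Moreau--Yosida
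regularization and introducing De Giorgi's variational interpolant. The
attractor comes from two theorems of \textsc{Ball}~\cite{Ball}, which lead
from a Lyapunov function to point dissipativity, and from there, with
asymptotic compactness, to the attraction of bounded sets. We dispense with
both.

To construct solutions, we prescribe the step in space and compute the step in
time:
\begin{equation}\label{e:scheme}
v_{k+1}\in\mathop{\rm Argmin}_{d(z,v_k)\le\eps}\phi(z),\qquad
\lambda_k:=\frac{\phi(v_k)-\phi(v_{k+1})}{\eps},\qquad
\tau_k:=\frac{\eps}{\lambda_k^{\,p'-1}} .
\end{equation}
With this choice the identity
\[
\tau_k\Big(\frac1p\Big(\frac{\eps}{\tau_k}\Big)^p+\frac1{p'}\lambda_k^{p'}\Big)
=\phi(v_k)-\phi(v_{k+1})
\]
is a matter of algebra, and the triangle inequality shows that $\lambda_k$
bounds the slope of $\phi$ at some point of the ball. The resulting curves
satisfy the definition of a solution up to small errors. Hence the compactness
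statement that is needed anyway for exact solutions also proves existence.

To construct the attractor, we observe that above the energy of all rest
points the slope is bounded away from zero on each energy layer. Solutions
therefore cross such a layer in a uniformly bounded time. A compact sublevel
thus absorbs every bounded set, and the attractor is the intersection of its
forward images.

\medskip
\paragraph{\bf Related work.}
Minimization on balls is an old idea in this subject. \textsc{Marino, Saccon
\& Tosques} \cite[Sec.~4]{MST} use increasing families of balls, followed by a
reparametrization; see the account in~\cite{DIL}. Balls of fixed radius with a
constant time step produce the $\infty$-curves of maximal slope
of~\cite{WRB}. For rate-independent systems, \textsc{Efendiev \&
Mielke}~\cite{EM} combine balls of fixed radius with a time step computed
afterwards.

Closest to our construction is that of \textsc{Drusvyatskiy, Ioffe \&
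Lewis}~\cite{DIL}, who project on successive sublevels and compare the
discrete rate of descent with the slope at nearby points. This comparison,
which is Lemma~\ref{l:step} here, is a form of Ekeland's
principle~\cite{Ekeland} and of the Basic Lemma of~\cite{Ioffe}. The existence
theorem in~\cite{DIL} assumes local metric segments and conditional
continuity, neither of which is available in Theorem~\ref{t:semiflow}, and it
reaches the gradient flow through changes of parameter. A different route is
elliptic regularization~\cite{RSSS,GQ}, which requires the analysis of a
minimum problem for entire trajectories and of its value function.

Our passage to the limit follows the usual pattern of~\cite[Sec.~3.3]{AGS},
\cite{RSS} and~\cite{CG}. Building an attractor from a compact absorbing set
is classical, see~\cite{Temam} and, for multivalued flows, \cite{MV,Ball}. The
comparison of the two solution notions is that of~\cite{RSS}. What we add is
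the time step in~\eqref{e:scheme} and the joint treatment of discrete and
exact solutions in Proposition~\ref{p:compact}.

\medskip
\paragraph{\bf Plan of the paper.}
Section~\ref{s:notions} fixes the setting, Section~\ref{s:main} states the
assumptions and the theorems, and Section~\ref{s:proofs} contains all the
proofs. The terminology of generalized semiflows is collected in the Appendix.

\section{Solution notions}\label{s:notions}

\noindent The definitions in this section are those of~\cite{RSS}.

\subsection{Problem setup}
We are given a metric space $(U,d)$, a Hausdorff topology $\sigma$ on $U$, an
exponent $p\in(1,\infty)$ with $p'=p/(p-1)$, and a functional
$\phi:U\to(-\infty,+\infty]$ whose domain $D(\phi)=\{\phi<+\infty\}$ is not
empty.

\medskip
\paragraph{\bf Metric derivative.}
We write $u\in\AC^p_\loc([0,+\infty);U)$ if some $m\in L^p_\loc([0,+\infty))$
satisfies
\begin{equation}\label{e:ac}
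d(u(s),u(t))\le\int_s^t m\dd r\qquad\text{for } 0\le s\le t .
\end{equation}
In this case the limit $|u'|(t):=\lim_{s\to t}d(u(s),u(t))/|t-s|$ exists for
a.e.\ $t$. The function $|u'|$ is an admissible choice of $m$
in~\eqref{e:ac}, and $|u'|\le m$ a.e.\ for every other
choice~\cite[Thm.~1.1.2]{AGS}. Apart from this fact we only use standard real
analysis, including Helly's theorem: a uniformly bounded sequence of
non-increasing functions has a subsequence that converges at every point.

\medskip
\paragraph{\bf Slopes.}
The \emph{local slope} at $u\in D(\phi)$ is
\[
\ls(u):=\limsup_{d(z,u)\to0}\frac{(\phi(u)-\phi(z))^+}{d(u,z)},
\]
with the value $0$ at isolated points. On the epigraph
\[
\cx:=\{(u,\varphi)\in D(\phi)\times\R:\ \varphi\ge\phi(u)\}
\]
one defines the relaxed slope
\begin{equation}\label{e:relaxed}
\rls(u,\varphi):=\inf\Big\{\liminf_{n\to\infty}\ls(u_n):\
u_n\weak u,\ \phi(u_n)\to\varphi\Big\},
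\end{equation}
where $\inf\emptyset=+\infty$. We abbreviate $g:=\rls$. The \emph{strong
relaxed slope} is $\rsls(u):=g(u,\phi(u))$. Constant sequences
in~\eqref{e:relaxed} show that
\begin{equation}\label{e:g-ls}
g(u,\phi(u))\le\ls(u)\qquad\text{for } u\in D(\phi).
\end{equation}

\subsection{Energy solutions}
One says that $\rsls$ (set equal to $+\infty$ outside $D(\phi)$) is a
\emph{strong upper gradient} if, for every locally absolutely continuous
$u:[0,+\infty)\to U$, the function $\rsls\circ u$ is Borel and
\begin{equation}\label{e:sug}
|\phi(u(t))-\phi(u(s))|\le\int_s^t\rsls(u)\,|u'|\dd r
\qquad\text{for } 0\le s\le t .
\end{equation}

\begin{definition}
Let $\rsls$ be a strong upper gradient. A curve
$u\in\AC^p_\loc([0,+\infty);U)$ is an \emph{energy solution} if $\phi\circ u$
is locally absolutely continuous on $[0,+\infty)$ and
\begin{equation}\label{e:energy}
-(\phi\circ u)'=|u'|^p=\rsls^{p'}(u)\qquad\text{a.e.\ in } (0,+\infty).
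\end{equation}
The set of energy solutions is denoted by $\Ene$.
\end{definition}

\subsection{Generalized solutions}

\begin{definition}
A map $x=(u,\varphi):[0,+\infty)\to\cx$ is a \emph{generalized solution} if
$u\in\AC^p_\loc([0,+\infty);U)$ and
\begin{equation}\label{e:edi}
\int_s^t\Big(\frac1p|u'|^p(r)+\frac1{p'}g^{p'}(x(r))\Big)\dd r
+\varphi(t)\le\varphi(s)\qquad\text{for } 0\le s\le t .
\end{equation}
The set of generalized solutions is denoted by $\Sol$.
\end{definition}

Inequality~\eqref{e:edi} forces $\varphi$ to be non-increasing. It also shows
that a constant map is a solution exactly when $g$ vanishes at its value, so
the set of rest points is
\begin{equation}\label{e:rest}
Z(\Sol)=\{x\in\cx:\ g(x)=0\}.
\end{equation}

\section{Main results}\label{s:main}

\subsection{Assumptions}
We keep the assumptions of~\cite{RSS} and their labels. The basic ones are the
following.
\begin{itemize}
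\item[(A1)] $(U,d)$ is complete.
\item[(A2a)] $\sigma$ is weaker than the topology of $d$, and
$d(u,v)\le\liminf_n d(u_n,v_n)$ whenever $u_n\weak u$ and $v_n\weak v$.
\item[(A2b)] There is a distance $d_\sigma$ on $U$ such that $u_n\weak u$
implies $d_\sigma(u_n,u)\to0$.
\item[(A3)] $\phi$ is sequentially $\sigma$-lower semicontinuous.
\item[(A4)] Every sequence on which $\phi$ is bounded above has a
$\sigma$-convergent subsequence.
\end{itemize}
The phase spaces are $\cx$ and $D(\phi)$, with the distances
\begin{align*}
\dcx((u,\varphi),(v,\psi))&:=d_\sigma(u,v)+|\varphi-\psi|,\\
d_\phi(u,v)&:=d_\sigma(u,v)+|\phi(u)-\phi(v)|.
\end{align*}
For the attractor we need one more assumption.
\begin{itemize}
\item[(A5)] $Z(\Sol)$ is bounded in $(\cx,\dcx)$.
\end{itemize}
The last two assumptions concern energy solutions only.
\begin{itemize}
\item[(A6)] If $u_n\weak u$, and $\phi(u_n)$ and $\ls(u_n)$ are bounded above,
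then $\phi(u_n)\to\phi(u)$.
\item[(A7)] $\rsls$ is a strong upper gradient.
\end{itemize}

\subsection{Statements}
The following results contain Theorems~4.4, 4.6 and~4.7 of the arXiv version
of~\cite{RSS}. Properties (H1)--(H4) and (C0)--(C4) are listed in the
Appendix.

\begin{theorem}[The semiflow]\label{t:semiflow}
Under {\rm(A1)--(A4)}, the set $\Sol$ is a generalized semiflow on
$(\cx,\dcx)$ with property {\rm(C0)}.
\end{theorem}

\begin{theorem}[Attractor of the generalized solutions]\label{t:gen}
Under {\rm(A1)--(A5)}, the semiflow $\Sol$ has a global attractor $A$, and
$\omega(x)\subset Z(\Sol)\subset A$ for every $x\in\Sol$.
\end{theorem}

\begin{theorem}[Attractor of the energy solutions]\label{t:ene}
Assume {\rm(A1)--(A7)}, and let $\pi_1(u,\varphi):=u$. Then
\begin{enumerate}
\item $\Ene$ is a generalized semiflow on $(D(\phi),d_\phi)$ with properties
{\rm(C0)--(C4)};
\item its global attractor is $\pi_1(A)$, and its set of rest points is
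$\pi_1(Z(\Sol))$.
\end{enumerate}
\end{theorem}

\begin{remark}
Property (C4) is not asserted in~\cite{RSS}, and comes here at no extra cost.
The semiflow $\Sol$ consists of \emph{all} generalized solutions, so it does
not depend on the scheme used to produce one. In particular, we do not need
the fact that Minimizing Movements belong to $\Sol$
\cite[Prop.~4.2]{RSS}, and we do not reprove it.
\end{remark}

\section{Proofs}\label{s:proofs}

\noindent Assumptions (A1)--(A4) are in force throughout. By (A3), (A4) and
the direct method, $\phi$ attains its minimum on $U$. The same argument
applies to $\phi+\lambda\,d(v,\cdot)$, with $\lambda\ge0$, on a closed
$d$-ball centered at $v\in D(\phi)$: by (A2a), the function $d(v,\cdot)$ is
sequentially $\sigma$-lower semicontinuous and the ball is sequentially
$\sigma$-closed. We set
\[
K_c:=\{(u,\varphi)\in\cx:\ \varphi\le c\}\qquad\text{for } c\in\R .
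\]
Every bounded subset of $\cx$ lies in some $K_c$.

\subsection{Compactness}

\begin{lemma}\label{l:space}
The space $(\cx,\dcx)$ has the following properties.
\begin{enumerate}
\item Each $K_c$ is compact, and $(u_n,\varphi_n)\to(u,\varphi)$ in $\cx$ if
and only if $u_n\weak u$ and $\varphi_n\to\varphi$.
\item If $(u_n,\varphi_n)\to x$ in $\cx$, and $(w_n,\psi_n)\in\cx$ satisfy
$d(u_n,w_n)+|\varphi_n-\psi_n|\to0$, then $(w_n,\psi_n)\to x$.
\item The function $g$ is lower semicontinuous on $\cx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ``if'' part is (A2b). By (A4) and the bound
$\min\phi\le\varphi_n\le c$, a sequence in $K_c$ has a subsequence with
$u_n\weak u$ and $\varphi_n\to\varphi$, and $(u,\varphi)\in K_c$ by (A3). So
$K_c$ is compact. If $(u_n,\varphi_n)\to(u,\varphi)$ in $\cx$, every
subsequence of $\{u_n\}$ has a $\sigma$-convergent subsequence, whose limit is
$u$ by (A2b). Hence $u_n\weak u$.

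(2) The points $(w_n,\psi_n)$ stay in some $K_c$. By (1) and (A2a), their only
cluster point is $x$.

(3) Let $x_n\to x$ with $g(x_n)\le a<+\infty$. By~\eqref{e:relaxed} and (1),
there are $z_n\in D(\phi)$ with $\dcx((z_n,\phi(z_n)),x_n)<1/n$ and
$\ls(z_n)<a+1/n$. By (1) again, $\{z_n\}$ is admissible in the definition of
$g(x)$, so $g(x)\le a$.
\end{proof}

If $u$ is $d$-continuous and $\varphi$ is monotone, a map $x=(u,\varphi)$ into
$\cx$ is continuous outside a countable set. Hence $g\circ x$ is Borel, and
the step maps $t\mapsto x(\lfloor jt\rfloor/j)$ converge to $x$ a.e.\ as
$j\to\infty$. This settles the measurability of the integrand
in~\eqref{e:edi}, and shows that $\Sol$ has property (C0).

\begin{definition}\label{d:eps}
Let $\eps\ge0$. A map $x=(u,\varphi):[0,+\infty)\to\cx$ is an
\emph{$\eps$-solution} if there are measurable
$m,\lambda:(0,+\infty)\to[0,+\infty]$ such that, for $0\le s\le t$,
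\begin{gather}
d(u(s),u(t))\le\eps+\int_s^t m\dd r,\label{e:a}\\
\int_s^t\Big(\frac1p m^p+\frac1{p'}\lambda^{p'}\Big)\dd r+\varphi(t)
\le\varphi(s),\label{e:b}
\end{gather}
and, for every $t>0$ with $\lambda(t)<+\infty$, there is $(w,\psi)\in\cx$ with
\begin{equation}\label{e:c}
g(w,\psi)\le\lambda(t),\qquad d(w,u(t))\le\eps,\qquad
|\psi-\varphi(t)|\le\eps\lambda(t).
\end{equation}
\end{definition}

Every $x\in\Sol$ is a $0$-solution: take $m=|u'|$, $\lambda=g\circ x$ and
$(w,\psi)=x(t)$.

\begin{proposition}\label{p:compact}
Let $x_n=(u_n,\varphi_n)$ be $\eps_n$-solutions, with $\eps_n\to0$ and
$\sup_n\varphi_n(0)<+\infty$. Then there are $x\in\Sol$ and a subsequence
along which $x_n(t)\to x(t)$ in $\cx$ for every $t\ge0$.
\end{proposition}

\begin{proof}
Let $m_n$ and $\lambda_n$ be as in Definition~\ref{d:eps}. By~\eqref{e:b}, the
functions $\varphi_n$ are non-increasing, all the $x_n$ take values in one
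compact set $K_c$, and
\begin{equation}\label{e:bound}
\int_0^{\infty}m_n^p\dd r\le p\,(c-\min\phi).
\end{equation}
Pass to a subsequence such that $m_n\rightharpoonup m$ weakly in
$L^p(0,+\infty)$, $\varphi_n\to\varphi$ pointwise, and $x_n(q)$ converges to
some $(u(q),\varphi(q))$ for every rational $q\ge0$.

Fix $t\ge0$, and let $(v,\varphi(t))$ be a cluster point of $\{x_n(t)\}$.
By~\eqref{e:a}, Lemma~\ref{l:space}(1) and (A2a), we have
$d(v,u(q))\le\big|\int_q^t m\dd r\big|$ for all rational $q\ge0$. Thus $v$ is
the $d$-limit of $u(q)$ as $q\to t$. The cluster point is therefore unique,
and $x_n(t)$ converges to a point $x(t)=(u(t),\varphi(t))$. Letting
$n\to\infty$ in~\eqref{e:a} now gives~\eqref{e:ac}. Hence
$u\in\AC^p_\loc([0,+\infty);U)$ and $|u'|\le m$ a.e.

Next, for every $t>0$,
\begin{equation}\label{e:liminf}
g(x(t))\le\liminf_{n\to\infty}\lambda_n(t).
\end{equation}
Indeed, suppose that the right-hand side is finite, and take a subsequence of
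finite values $\lambda_n(t)$ converging to it. The points $(w_n,\psi_n)$ given
by~\eqref{e:c} converge to $x(t)$ by Lemma~\ref{l:space}(2), and
Lemma~\ref{l:space}(3) yields~\eqref{e:liminf}.

Finally, let $n\to\infty$ in~\eqref{e:b}. The weak lower semicontinuity of the
$L^p$-norm, Fatou's lemma and~\eqref{e:liminf} give~\eqref{e:edi}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:semiflow}}
We first examine one step of the scheme~\eqref{e:scheme}.

\begin{lemma}\label{l:step}
Let $v\in D(\phi)$ and $\eps>0$. Let $v^+$ minimize $\phi$ on the ball
$B=\{z:\ d(v,z)\le\eps\}$, and set $\lambda:=(\phi(v)-\phi(v^+))/\eps$. Then
there is $w\in B$ with
\[
\phi(v^+)\le\phi(w)\le\phi(v)\qquad\text{and}\qquad\ls(w)\le\lambda .
\]
\end{lemma}

\begin{proof}
Let $w$ minimize $F:=\phi+\lambda\,d(v,\cdot)$ on $B$. If $d(v,w)=\eps$, then
$F(w)\ge\phi(v^+)+\lambda\eps=F(v)$, and we may replace $w$ by $v$. So we can
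assume that $d(v,w)<\eps$. Every $z$ close to $w$ then lies in $B$, and
\[
\phi(w)-\phi(z)\le\lambda\big(d(v,z)-d(v,w)\big)\le\lambda\,d(w,z).
\]
Hence $\ls(w)\le\lambda$. Moreover,
$\phi(v^+)\le\phi(w)\le F(w)\le F(v)=\phi(v)$.
\end{proof}

Properties (H2) and (H3) follow at once from~\eqref{e:edi}, property (H4) is
Proposition~\ref{p:compact} with $\eps_n=0$, and (C0) was checked above. It
remains to prove (H1). By Proposition~\ref{p:compact}, it is enough to find,
for every $(u_0,\varphi_0)\in\cx$ and $\eps>0$, a $2\eps$-solution starting at
$(u_0,\varphi_0)$.

Set $v_0:=u_0$ and $t_0:=0$. Define $v_{k+1}$, $\lambda_k$ and $\tau_k$
by~\eqref{e:scheme}, and put $t_{k+1}:=t_k+\tau_k$ and $I_k:=(t_k,t_{k+1}]$.
If $\lambda_k=0$, put instead $I_k:=(t_k,+\infty)$ and stop. If this never
happens, then $\eps\sum_k\lambda_k\le\phi(u_0)-\min\phi$, so that
$\lambda_k\to0$ and $\tau_k\to+\infty$. In both cases the intervals $I_k$
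partition $(0,+\infty)$. Define $x(0):=(u_0,\varphi_0)$ and, for $t\in I_k$,
\[
\begin{gathered}
\lambda(t):=\lambda_k,\qquad m(t):=\lambda_k^{p'-1},\\
u(t):=v_{k+1},\qquad\varphi(t):=\phi(u_0)-\int_0^t\lambda^{p'}\dd r .
\end{gathered}
\]
Since $\int_{I_k}\lambda^{p'}\dd r=\eps\lambda_k=\phi(v_k)-\phi(v_{k+1})$, we
have
\begin{equation}\label{e:between}
\phi(v_{k+1})\le\varphi(t)\le\phi(v_k)\qquad\text{for } t\in I_k .
\end{equation}
In particular, $x=(u,\varphi)$ takes values in $\cx$. We check the three
conditions of Definition~\ref{d:eps}.

For~\eqref{e:a}, put $I_{-1}:=\{0\}$. The function $u$ is constant on each
$I_k$, so let $s\in I_j$ and $t\in I_k$ with $j<k$. Then
$d(u(s),u(t))\le(k-j)\eps$. On the other hand, $[s,t]$ contains the $k-j-1$
intervals $I_{j+1},\dots,I_{k-1}$, on each of which $m$ has integral $\eps$.

For~\eqref{e:b}, note that $m^p=\lambda^{p'}$. So~\eqref{e:b} is an equality
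when $s>0$, and it also holds for $s=0$ because $\varphi_0\ge\phi(u_0)$.

For~\eqref{e:c}, let $t\in I_k$, take $w$ from Lemma~\ref{l:step} with $v=v_k$
and $v^+=v_{k+1}$, and set $\psi:=\phi(w)$. Then $g(w,\psi)\le\lambda_k$
by~\eqref{e:g-ls}, and $d(w,u(t))\le2\eps$. By~\eqref{e:between}, both $\psi$
and $\varphi(t)$ lie in the interval $[\phi(v_{k+1}),\phi(v_k)]$, whose length
is $\eps\lambda_k$. \qed

\subsection{Proof of Theorem~\ref{t:gen}}
By (A5), we can fix $c>\min\phi$ such that $\varphi<c$ for all
$(u,\varphi)\in Z(\Sol)$.

\medskip
\paragraph{\bf The set $K_c$ is absorbing.}
Let $R>c$. The layer $L:=\{(u,\varphi)\in\cx:\ c\le\varphi\le R\}$ is compact,
and $g$ is lower semicontinuous and, by~\eqref{e:rest}, positive on $L$. Hence
$g\ge\delta$ on $L$ for some $\delta\in(0,+\infty)$. If a solution starts in
$K_R$ and $\varphi(t)\ge c$, then it stays in $L$ during $[0,t]$,
and~\eqref{e:edi} gives $t\,\delta^{p'}/p'\le R-c$. Therefore
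\begin{equation}\label{e:absorb}
T(t)K_R\subset K_c\qquad\text{for } t\ge t_R:=1+p'(R-c)\,\delta^{-p'} .
\end{equation}

\paragraph{\bf The attractor.}
Set
\[
A_t:=T(t)K_c,\qquad A:=\bigcap_{t\ge0}A_t .
\]
The sets $A_t$ are non-empty and contain $Z(\Sol)$. They are compact by
Proposition~\ref{p:compact}. They decrease with $t$, because
$T(s)K_c\subset K_c$ and so $A_{t+s}=T(t)T(s)K_c\subset A_t$. Hence $A$ is
non-empty and compact, it contains $Z(\Sol)$, and every open neighborhood of
$A$ contains $A_t$ for large $t$. By~\eqref{e:absorb} we have
$T(t+t_R)K_R\subset A_t$. Thus $A$ attracts every $K_R$, and hence every
bounded set.

To prove invariance, fix $s\ge0$. For all $t$ we have
$T(s)A\subset T(s)A_t=A_{t+s}\subset A_t$, so $T(s)A\subset A$. Conversely,
let $y\in A$. Since $y\in A_{n+s}=T(s)A_n$, there are $x_n\in\Sol$ with
$x_n(0)\in A_n$ and $x_n(s)=y$. Proposition~\ref{p:compact} gives a limit
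$x\in\Sol$ with $x(0)\in\bigcap_nA_n=A$ and $x(s)=y$. Thus $y\in T(s)A$.

\medskip
\paragraph{\bf Limit points.}
Let $x=(u,\varphi)\in\Sol$, and let $x(t_n)\to y$ with $t_n\to+\infty$. By
Proposition~\ref{p:compact}, a subsequence of the translates $x(t_n+\cdot)$
converges to a solution $(\bar u,\bar\varphi)$ starting at $y$. The function
$\bar\varphi$ is constant, equal to $\inf\varphi$. Then~\eqref{e:edi} gives
$|\bar u'|=0$ a.e., so this solution is constant and $y\in Z(\Sol)$. \qed

\subsection{Proof of Theorem~\ref{t:ene}}
The map $\lift(u):=(u,\phi(u))$ is an isometry of $(D(\phi),d_\phi)$ onto the
graph $\Gamma\subset\cx$ of $\phi$, with inverse $\pi_1$. The next lemma shows
that it identifies $\Ene$ with the part of $\Sol$ that starts on $\Gamma$.

\begin{lemma}\label{l:compare}
Assume {\rm(A6)} and {\rm(A7)}. If $u\in\Ene$, then $\lift\circ u\in\Sol$. If
$(u,\varphi)\in\Sol$, then $u\in\Ene$ and $\varphi(t)=\phi(u(t))$ for all
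$t>0$.
\end{lemma}

\begin{proof}
The first claim follows by integrating~\eqref{e:energy}. Let
$x=(u,\varphi)\in\Sol$ and $h:=\rsls\circ u$. For a.e.\ $t$ the value
$g(x(t))$ is finite. For such $t$, applying (A6) to a sequence
in~\eqref{e:relaxed} with bounded slopes gives $\varphi(t)=\phi(u(t))$, and so
$g(x(t))=h(t)$. By~\eqref{e:edi} and H\"older's inequality, $h|u'|$ is
integrable. By~\eqref{e:sug}, $\phi\circ u$ is then locally absolutely
continuous on $[0,+\infty)$. The monotone function $\varphi$ agrees with this
continuous function a.e., and hence at every $t>0$.
Differentiating~\eqref{e:edi} and~\eqref{e:sug}, we find
\[
\frac1p|u'|^p+\frac1{p'}h^{p'}\le-(\phi\circ u)'\le h\,|u'|
\qquad\text{a.e.\ in } (0,+\infty).
\]
Thus equality holds in Young's inequality, and~\eqref{e:energy} follows.
\end{proof}

By the lemma, the curves $\lift\circ u$ with $u\in\Ene$ are exactly the
elements of $\Sol$ that start on $\Gamma$, and they never leave $\Gamma$.
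Hence $\Ene$ inherits (H1)--(H4) from $\Sol$; for (H4), note that the limit
solution starts on $\Gamma$. The lemma also gives
$Z(\Sol)\subset A=T(1)A\subset\Gamma$. So $A$ is a compact invariant subset of
$\Gamma$ which attracts the bounded subsets of $\Gamma$, and applying $\pi_1$
proves assertion~(2).

It remains to check the continuity properties. For $u\in\Ene$, both $u$ and
$\phi\circ u$ are continuous on $[0,+\infty)$. This gives (C3), and with it
(C0) and (C1). Now let $u_n,u\in\Ene$, with $x_n:=\lift\circ u_n$ converging
pointwise to $x:=\lift\circ u$, as in (H4). Let $t_n\to t$ in $[0,+\infty)$.
The functions $\phi\circ u_n$ are monotone and their limit is continuous, so
$\phi(u_n(t_n))\to\phi(u(t))$. By~\eqref{e:bound} with $m_n=|u_n'|$ and
H\"older's inequality,
\[
d(u_n(t_n),u_n(t))\le C\,|t_n-t|^{1/p'}\to0 .
\]
Lemma~\ref{l:space}(2) now gives $x_n(t_n)\to x(t)$. Since $x$ is continuous,
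this means that $x_n\to x$ uniformly on bounded intervals. Hence (C4) holds,
and so does (C2). \qed

\appendix
\section{Generalized semiflows}

\noindent We use only definitions from~\cite{Ball}. A \emph{generalized
semiflow} on a metric space $(Y,d_Y)$ is a set $G$ of maps
$x:[0,+\infty)\to Y$ with four properties.
\begin{itemize}
\item[(H1)] Every point of $Y$ is the initial value of some $x\in G$.
\item[(H2)] If $x\in G$ and $s\ge0$, then $x(s+\cdot)\in G$.
\item[(H3)] If $x,y\in G$ and $y(0)=x(s)$, then the map equal to $x$ on
$[0,s]$ and to $y(\cdot-s)$ on $(s,+\infty)$ is in $G$.
\item[(H4)] If $x_n\in G$ and $x_n(0)$ converges, then a subsequence converges
at every $t\ge0$ to some $x\in G$.
\end{itemize}
It may also have the following properties.
\begin{itemize}
\item[(C0)] Every $x\in G$ is the a.e.\ limit of measurable, countably valued
maps.
\item[(C1)] Every $x\in G$ is continuous on $(0,+\infty)$.
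\item[(C2)] In (H4), the convergence can be taken uniform on compact subsets
of $(0,+\infty)$.
\item[(C3)] Every $x\in G$ is continuous on $[0,+\infty)$.
\item[(C4)] In (H4), the convergence can be taken uniform on compact subsets
of $[0,+\infty)$.
\end{itemize}

For $B\subset Y$, set $T(t)B:=\{x(t):\ x\in G,\ x(0)\in B\}$. Properties (H2)
and (H3) give the two inclusions in $T(t+s)B=T(t)T(s)B$. A \emph{rest point}
is the value of a constant element of $G$. The set $\omega(x)$ consists of the
limits of the convergent sequences $x(t_n)$ with $t_n\to+\infty$.

A \emph{global attractor} is a non-empty compact set $A$ that is
\emph{invariant}, meaning $T(t)A=A$ for all $t\ge0$, and that \emph{attracts}
every bounded set $B$, meaning
\[
\sup_{y\in T(t)B}\ \inf_{a\in A}d_Y(y,a)\to0\qquad\text{as } t\to+\infty .
\]
Such a set attracts, and hence contains, every bounded invariant set. It is
therefore unique, and it is the maximal compact invariant set.

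\end{document}
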